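\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\vbl}{{\sf var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tight bounds for popping algorithms by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short, self-contained proofs of the tight run-time bounds of Guo and He for
  \begin{itemize}
    \item cluster-popping, which samples root-connected subgraphs of a bi-directed graph;
    \item cycle-popping, which samples spanning trees;
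    \item sink-popping, which samples sink-free orientations.
  \end{itemize}
  For their main result, on cluster-popping, we need neither a formula for the running time nor an injective encoding.
  We count the draws of an arc and of its reversal, and subtract.
  The resulting bound has the diameter in place of the number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

Computing the all-terminal reliability of a network is \#{\bf P}-hard \cite{Jer81,PB83},
but approximating it reduces to random sampling.
The first efficient approximation algorithm, due to Guo and Jerrum \cite{GJ19}, rests on partial rejection sampling \cite{GJL19}.
In this method one draws all variables independently and then repeatedly \emph{pops} the bad events that occur, that is, draws their variables afresh.
This is the algorithm of Moser and Tardos \cite{MT10}, and on so-called extremal instances it is an exact sampler.
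See Jerrum \cite{Jer24} for a survey.

Guo and He \cite{GH20} determined the worst-case cost of three algorithms of this kind, including the leading constants.
We give simpler proofs of their bounds and of the matching lower bounds.
All graphs are finite and simple, with $n$ vertices and $m$ edges or arcs.
When there is a root, $D\le n-1$ denotes the largest distance from a vertex to it.
\begin{itemize}
  \item
    Cluster-popping is due to Gorodezky and Pak \cite{GP14}, who conjectured that it is efficient on bi-directed graphs.
    Guo and Jerrum \cite{GJ19} proved the conjecture.
    The main theorem of \cite{GH20} is that at most $\frac{p_{\max}}{1-p_{\max}}mn$ variables are resampled in expectation,
    where $p_{\max}$ is the largest failure probability.

    We prove the bound $\frac{p_{\max}}{1-p_{\max}}mD$. See Theorem~\ref{thm:cluster}.
  \item
    Cycle-popping is due to Wilson \cite{Wil96,PW98}.
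    The bound in \cite{GH20} is $2r_{\max}mn$, where $r_{\max}$ is the largest ratio of two edge weights.

    The same subtraction gives $2r_{\max}mD$. See Theorem~\ref{thm:cycle}.
  \item
    Sink-popping is due to Cohn, Pemantle, and Propp \cite{CPP02}, who proved an $O(mn)$ bound.
    It was improved to $n(n-1)$ in \cite{GH20}.

    We obtain $n(n-1)$ from an injection with no special cases, after removing leaves. See Theorem~\ref{thm:sink}.
\end{itemize}

The proof for cluster-popping in \cite{GH20}, which refines that of \cite{GJ19}, is the only earlier one that we know.
It has two stages.
First, a formula from \cite{GJL19}, derived with generating functions, expresses the expected cost through the subgraphs having exactly one minimal cluster.
Second, each such subgraph is repaired by adding an arc and reversing part of the acyclic graph of its strongly connected components,
and a decoding procedure shows that the repair is injective.

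Our proof has neither stage.
Each time an arc is drawn and comes up present, it either survives to the output or is discarded inside a popped cluster.
A popped cluster is as likely as its reversal.
Hence, in expectation, an arc and its reversal are discarded while present equally often, and these counts cancel.
What remains says that the expected numbers of pops at two adjacent vertices differ by at most $\frac{p_{\max}}{1-p_{\max}}$.
The root is never popped, and the theorem follows.

Several ingredients are borrowed.
Lemma~\ref{lem:invariant} is a form of the correctness argument of Guo, Jerrum, and Liu \cite{GJL19}, and Lemma~\ref{lem:formula}, which we use only for sink-popping, is their formula.
We prove both.
The counting of draws is an instance of Wald's identity \cite{Wal44}.
The closest use of it for popping that we know is in \cite[Section~5]{CPP02},
where expected in-degrees are tracked to compare the numbers of pops at neighbouring vertices of a cycle.
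Reversing arcs is also the basic move of the repairs in \cite{GJ19,GH20}.
For sink-popping, the repair by reversing a path comes from \cite{GJL19,GH20}, and the removal of leaves from \cite{CPP02}.

\section{Partial rejection sampling}\label{sec:prs}

Consider finitely many independent variables, each taking finitely many values, all with positive probability.
Write $\mu$ for their joint distribution.
We are given finitely many bad events $B_i$, and $B_i$ is determined by a set $\vbl(B_i)$ of variables.
Impossible events are left out of the list.
Let $\Omega_0$ be the set of assignments that avoid every $B_i$.
We assume that $\Omega_0\neq\emptyset$, and wish to sample from $\pi:=\mu(\cdot\mid\Omega_0)$.
All our instances are \emph{extremal}, which means the following.

\begin{condition}\label{cond:extremal}
  Two distinct bad events that share a variable never occur together.
\end{condition}

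\begin{algorithm}
  \caption{Partial rejection sampling}
  \label{alg:prs}
  Draw an assignment $\sigma$ from $\mu$\;
  \While{$\sigma\notin\Omega_0$}{
    Pop every bad event that occurs under $\sigma$, by drawing its variables afresh\;
  }
  \KwRet{$\sigma$}
\end{algorithm}

Algorithm~\ref{alg:prs} is a finite Markov chain, and it is absorbing.
Indeed, fix $\tau\in\Omega_0$.
An occurring bad event has a variable that disagrees with $\tau$,
and with positive probability a round gives all resampled variables their values in $\tau$.
So $\Omega_0$ can be reached from every state, and the expected number of rounds is finite.

Let $\sigma_s$ be the assignment after $s\ge0$ rounds, kept constant once the algorithm has stopped.
Then
\[
  t_i:=\sum_{s\ge0}\Pr(\sigma_s\in B_i)<\infty
\]
is the expected number of pops of $B_i$.

\begin{lemma}\label{lem:invariant}
  The output has distribution $\pi$.
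  Moreover, given that $\sigma_s\in B_i$, the variables in $\vbl(B_i)$ are distributed as under $\mu(\cdot\mid B_i)$.
\end{lemma}
\begin{proof}
  Let $E_I$ be the event that the occurring bad events are exactly those indexed by $I$.
  For $E_I\neq\emptyset$, put $\mu_I:=\mu(\cdot\mid E_I)$.
  Let $F_I$ be the event that no bad event whose variables all lie outside $\bigcup_{i\in I}\vbl(B_i)$ occurs.
  By Condition~\ref{cond:extremal},
  \begin{align}\label{eqn:factor}
    E_I=F_I\cap\bigcap_{i\in I}B_i,
  \end{align}
  and the events on the right depend on pairwise disjoint sets of variables.
  Hence one round turns $\mu_I$ into $\mu(\cdot\mid F_I)$.
  This is a mixture of the $\mu_J$, because $F_I$ is a union of events $E_J$.
  The initial distribution $\mu$ is also such a mixture, and so by induction is the distribution of every $\sigma_s$.

  Conditioning on $\sigma_s\in\Omega_0$ leaves only $\mu_\emptyset=\pi$, and letting $s\to\infty$ gives the first claim.
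  Conditioning on $\sigma_s\in B_i$ leaves only the $\mu_I$ with $i\in I$.
  By \eqref{eqn:factor}, each of these has the stated marginal on $\vbl(B_i)$.
\end{proof}

Our tool is the following double count.

\begin{lemma}\label{lem:balance}
  For every variable $X$ and every value $c$,
  \begin{align}\label{eqn:balance}
    \mu(X=c)\Bigl(1+\sum_{i:\,X\in\vbl(B_i)}t_i\Bigr)=\pi(X=c)+\sum_{i:\,X\in\vbl(B_i)}t_i\,\mu(X=c\mid B_i).
  \end{align}
\end{lemma}
\begin{proof}
  Both sides equal the expected number of draws of $X$ that return $c$.
  The bracket is the expected number of draws of $X$.
  Each draw returns $c$ with probability $\mu(X=c)$, whatever happened before it, which gives the left side.
  On the other hand, each drawn value either stays in the output or is discarded by the pop of exactly one bad event.
  By Lemma~\ref{lem:invariant}, the output has $X=c$ with probability $\pi(X=c)$,
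  and the pops of $B_i$ discard the value $c$ an expected $\sum_s\Pr(\sigma_s\in B_i)\,\mu(X=c\mid B_i)$ times.
\end{proof}

\section{Cluster-popping}

Let $G=(V,A)$ be a connected directed graph with a root $r$, in which each arc $a$ has a failure probability $p_a\in(0,1)$.
We assume that $G$ is \emph{bi-directed}: with each arc $a=u\to v$ it contains the reversal $\rev a=v\to u$, and $p_{\rev a}=p_a$.
Under $\mu$, a random set $S\subseteq A$ contains each arc $a$ independently with probability $1-p_a$.
The target $\pi$ is $\mu$ conditioned on $S$ being \emph{root-connected}, meaning that every vertex can reach $r$ in $(V,S)$.

A \emph{cluster} is a non-empty set $C\subseteq V\setminus\{r\}$ that no arc of $S$ leaves.
Thus $S$ is root-connected if and only if there is no cluster.
The bad event $B_C$ is that $C$ is a minimal cluster, and its variables are the arcs with tail in $C$.
The vertices reachable from any one vertex of a cluster form a cluster again, so
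\begin{align}\label{eqn:minimal}
  B_C=\{\text{no arc of $S$ leaves $C$, and $S$ is strongly connected on $C$}\}.
\end{align}
Two minimal clusters that meet are equal, since their intersection is a cluster.
This verifies Condition~\ref{cond:extremal}.
\emph{Cluster-popping} is Algorithm~\ref{alg:prs} for these events.

\subsection{Expected running time}

Let $t(u):=\sum_{C\ni u}t_C$.
This is the expected number of resamplings of any arc with tail $u$, and $t(r)=0$.

\begin{lemma}\label{lem:cluster}
  For every arc $a=u\to v$,
  \begin{align}\label{eqn:gradient}
    t(u)-t(v)=\frac{\pi(a\in S)-\pi(\rev a\in S)}{1-p_a}\le\frac{p_a}{1-p_a}.
  \end{align}
\end{lemma}
\begin{proof}
  If $a$ is present, then a cluster that contains $u$ also contains $v$, and likewise for $\rev a$.
  So Lemma~\ref{lem:balance}, applied to $a$ and to $\rev a$, gives
  \begin{align*}
    (1-p_a)(1+t(u))&=\pi(a\in S)+\sum_{C\ni u,v}t_C\,\mu(a\in S\mid B_C),\\
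    (1-p_a)(1+t(v))&=\pi(\rev a\in S)+\sum_{C\ni u,v}t_C\,\mu(\rev a\in S\mid B_C).
  \end{align*}
  Reversing all arcs of $S$ with both ends in $C$ preserves $\mu$, preserves $B_C$ by \eqref{eqn:minimal}, and exchanges $a$ with $\rev a$.
  Hence the two sums agree term by term, and subtraction gives the equality in \eqref{eqn:gradient}.

  Adding an arc cannot destroy root-connectedness.
  So under $\pi$, given all the other arcs, $\rev a$ is present with probability either $1$ or $1-p_a$.
  Thus $\pi(\rev a\in S)\ge1-p_a$, while $\pi(a\in S)\le 1$.
\end{proof}

\begin{theorem}\label{thm:cluster}
  On a connected bi-directed graph, cluster-popping returns an exact sample from $\pi$ and draws at most
  \[
    m+\frac{p_{\max}}{1-p_{\max}}\,mD\;\le\; m+\frac{p_{\max}}{1-p_{\max}}\,mn
  \]
  random variables in expectation.
\end{theorem}
\begin{proof}
  Summing \eqref{eqn:gradient} along a shortest path from $u$ to $r$ gives $t(u)\le\frac{p_{\max}}{1-p_{\max}}\dist(u,r)$.
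  So each of the $m$ arcs is drawn once at the start and at most $\frac{p_{\max}}{1-p_{\max}}D$ more times in expectation.
  Exactness is Lemma~\ref{lem:invariant}.
\end{proof}

Guo and He also give an implementation whose running time is linear in the number of draws, and apply it to network reliability.
Theorem~\ref{thm:cluster} supplies the bound on draws that those results use. We do not revisit them here.

\begin{remark}
  The hypothesis $p_{\rev a}=p_a$ is implicit in \cite{GH20}, where reversal must preserve weights, and it is necessary.
  Take a path ending at $r$, with arcs towards $r$ present with probability $\alpha$ and the others with probability $\beta>\alpha$.
  For an arc $u\to v$ towards $r$, the two sums in the proof of Lemma~\ref{lem:cluster} both equal $\sum_{C\ni u,v}t_C$.
  This gives $\alpha\,t(u)=\beta\,t(v)+1-\alpha$, so $t$ grows exponentially along the path.
\end{remark}

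\subsection{A tight example}\label{sec:lollipop}

We use the lollipop graph, as in \cite{GH20}.
A path with $k=\lceil\ell^{3/2}\rceil$ edges joins $r$ to a vertex $z$ of a clique on $\ell$ vertices.
Make it bi-directed, let $p_a=p$ for all $a$, and put $\lambda:=\frac{p}{1-p}$.
As $\ell\to\infty$, we have $n\sim k$ and $m\sim\ell^2$.

If $a$ is an arc of the path pointing towards $r$, then root-connectedness requires $a$ and does not depend on $\rev a$.
So \eqref{eqn:gradient} is an equality throughout, and $t(z)=k\lambda$.
Applying \eqref{eqn:gradient} to the arcs out of $z$ shows that $t(u)\ge(k-1)\lambda$ on the whole clique.
The arcs of the clique are therefore resampled at least $\ell(\ell-1)(k-1)\lambda=(1-o(1))\lambda mn$ times in expectation,
and the constant in Theorem~\ref{thm:cluster} is optimal.

\section{Cycle-popping}

Let $G=(V,E)$ be a connected undirected graph with a root $r$ and positive edge weights $w_e$.
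Put $W_u:=\sum_{e\ni u}w_e$ and $r_{\max}:=w_{\max}/w_{\min}$.
Under $\mu$, each vertex $u\ne r$ independently chooses a neighbour $\sigma(u)$, taking $v$ with probability $w_{uv}/W_u$.
For $C\subseteq V\setminus\{r\}$, the bad event $B_C$ is that $\sigma$ permutes $C$ in a single cycle.
Its variables are the choices of the vertices in $C$.
Distinct cycles of $\sigma$ are disjoint, so Condition~\ref{cond:extremal} holds.
\emph{Cycle-popping} is Algorithm~\ref{alg:prs} for these events.
It returns a spanning tree, directed towards $r$, with probability proportional to the product of its edge weights.

\subsection{Expected running time}

For $u\neq r$, let $h(u)$ be the expected number of draws of $\sigma(u)$ divided by $W_u$.
Set $h(r):=0$, and regard $\sigma(r)=v$ as an impossible event.

\begin{lemma}\label{lem:cycle}
  For every edge $uv$,
  \[
    w_{uv}\bigl(h(u)-h(v)\bigr)=\pi(\sigma(u)=v)-\pi(\sigma(v)=u)\le1.
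  \]
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:balance}, or trivially if $u=r$,
  \[
    w_{uv}\,h(u)=\pi(\sigma(u)=v)+\sum_{C\ni u,v}t_C\,\mu(\sigma(u)=v\mid B_C).
  \]
  A cycle has the same probability as its reversal, so the sum is symmetric in $u$ and $v$.
  Exchange $u$ and $v$, and subtract.
\end{proof}

\begin{theorem}\label{thm:cycle}
  Cycle-popping draws at most $2r_{\max}mD\le 2r_{\max}mn$ random variables in expectation, the initial draws included.
\end{theorem}
\begin{proof}
  Summing Lemma~\ref{lem:cycle} along a shortest path to $r$ gives $h(u)\le D/w_{\min}$.
  The expected number of draws is $\sum_uW_uh(u)$, and $\sum_uW_u\le2mw_{\max}$.
\end{proof}

\begin{remark}
  These two statements also follow from the classical theory of electrical networks, since $h(u)$ is the effective resistance between $u$ and $r$.
  See \cite{Wil96} and \cite[Chapters 2 and 4]{LP16}.
\end{remark}

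\subsection{A tight example}

Take the undirected lollipop of Section~\ref{sec:lollipop}, with weight $1$ on the path and weight $r_{\max}\ge1$ on the clique.
Now $n\sim k$ and $m\sim\ell^2/2$.
Every spanning tree contains the path, directed towards $r$.
So Lemma~\ref{lem:cycle} gives $h(z)=k$, and then $h(u)\ge k-1$ on the clique.
The expected number of draws is at least $r_{\max}\ell(\ell-1)(k-1)=(2-o(1))r_{\max}mn$.

\section{Sink-popping}

Let $G=(V,E)$ be a connected undirected graph that is not a tree, so that it has a sink-free orientation.
Under $\mu$, the edges are oriented independently and uniformly.
The bad event $B_v$ is that $v$ is a sink, and its variables are the $d_v$ edges at $v$.
Adjacent vertices are never both sinks, so Condition~\ref{cond:extremal} holds.
\emph{Sink-popping} is Algorithm~\ref{alg:prs} for these events.

There is no root at which the number of pops is known, and here we do use the formula of \cite{GJL19}.
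It follows from Lemma~\ref{lem:balance} as well.

\begin{lemma}\label{lem:formula}
  In any extremal instance, $t_i=q_i/q_\emptyset$, where $q_\emptyset=\mu(\Omega_0)$ and $q_i$ is the probability under $\mu$ that $B_i$ is the only bad event to occur.
\end{lemma}
\begin{proof}
  Add a variable $Y$ that is $0$ with probability $\eps\in(0,1)$ and $1$ otherwise, and replace $B_i$ by $B_i\cap\{Y=1\}$.
  The instance stays extremal.
  If $t_i(\eps)$ is the expected number of pops of the new event, then \eqref{eqn:balance} for $Y=0$ reads
  \[
    \eps\bigl(1+t_i(\eps)\bigr)=\frac{\eps(q_\emptyset+q_i)}{q_\emptyset+\eps q_i}.
  \]
  At $\eps=0$ the chain is still absorbing, and it runs the original algorithm.
  Expected numbers of visits in a finite absorbing chain are continuous in the initial and transition probabilities,
  being given by $(\mathrm{Id}-Q)^{-1}$ for the matrix $Q$ of transitions between transient states.
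  So we may divide by $\eps$ and let $\eps\to0$.
\end{proof}

Thus $t_v=\abs{\Omega_v}/\abs{\Omega_0}$, where $\Omega_v$ is the set of orientations whose only sink is $v$.

\begin{lemma}\label{lem:sink}
  If $G$ has no leaf, then $d_vt_v\le n-1$ for every vertex $v$.
\end{lemma}
\begin{proof}
  For each neighbour $v'$ of $v$, fix an infinite walk $x_0=v,\,x_1=v',\,x_2,\dots$ with $x_{k+1}\neq x_{k-1}$ for all $k\ge1$.
  Such a walk exists because there is no leaf.
  Given $\sigma\in\Omega_v$ and $v'$, reverse the edges $x_0x_1,\,x_1x_2,\dots$ one at a time, and stop as soon as there is no sink.
  Reversing an edge at the only sink can create a sink only at its other end.
  So $x_k$ is the only sink just before $x_kx_{k+1}$ is reversed.

  No vertex is the sink twice.
  Indeed, if the successive sinks $x_0,\dots,x_k$ are distinct, then so are the edges $x_ix_{i+1}$ for $i\le k$, as the walk does not backtrack.
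  Once these have been reversed, each $x_i$ with $i\le k$ has the outgoing edge $x_i\to x_{i+1}$, so the next sink, if any, is new.

  An edge is reversed only while its head is the sink.
  Hence the edges from the $d_v-1\ge1$ other neighbours of $v$ point to $v$ throughout, and these neighbours are never sinks.
  The process therefore stops after $j\in\{1,\dots,n-1\}$ reversals, at some $\sigma'\in\Omega_0$ in which $v\to v'$ is the only edge leaving $v$.
  From $\sigma'$ we read off $v'$ and hence the walk, and from $j$ we then recover $\sigma$.
  This shows that $d_v\abs{\Omega_v}\le(n-1)\abs{\Omega_0}$.
\end{proof}

\begin{theorem}\label{thm:sink}
  On a connected graph other than a tree, sink-popping draws at most $m+n(n-1)$ random variables in expectation.
\end{theorem}
\begin{proof}
  The expected number of draws is $m+\sum_vd_vt_v$.
  We show by induction on $n$ that
  \[
    \max_v t_v\le n-1\qquad\text{and}\qquad\sum_vd_vt_v\le n(n-1).
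  \]
  If there is no leaf, both follow from Lemma~\ref{lem:sink}.
  Otherwise let $x$ be a leaf with neighbour $y$, and use primes for the graph $G-x$, which is connected and not a tree.
  Orienting $x\to y$ gives $x$ an outgoing edge and does nothing for $y$, while orienting $y\to x$ does the opposite.
  Hence
  \[
    \abs{\Omega_0}=\abs{\Omega_0'},\qquad
    \abs{\Omega_v}=\abs{\Omega'_v}\ \text{ for $v\neq x$},\qquad
    \abs{\Omega_x}=\abs{\Omega'_0}+\abs{\Omega'_y}.
  \]
  So $t_v=t'_v\le n-2$ for $v\ne x$, and $t_x=1+t_y\le n-1$.
  Finally,
  \[
    \sum_vd_vt_v=\sum_{v\neq x}d'_vt'_v+t_y+t_x\le(n-1)(n-2)+(2n-3)<n(n-1).\qedhere
  \]
\end{proof}

Equality holds on a cycle.
There $\abs{\Omega_0}=2$, and $\abs{\Omega_v}=n-1$ because an orientation in $\Omega_v$ is determined by its unique source.

\section{Concluding remarks}

The proof of Lemma~\ref{lem:cluster} uses bi-directedness only to exchange an arc with its reversal inside a minimal cluster.
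Lemma~\ref{lem:balance} holds for every extremal instance.
It would be interesting to find other instances in which a symmetry of the bad events cancels the sum on the right of \eqref{eqn:balance}.

\end{document}
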